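\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=3.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Full}{\mathcal{S}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\QFER}{\mathsf{QF}\text{-}\mathsf{ER}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\UB}{\exists\text{-}\mathsf{UB}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\begin{document}

\title[A direct proof of the probabilistic metatheorems]{A direct proof of the classical metatheorems for proofs in probability theory}
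\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neri, Oliva and Pischke have shown that computable bounds, independent of the probability space, can be extracted from classical proofs of probabilistic existence statements, even when these proofs use dependent choice and uniform boundedness in higher types. We prove this by a single induction on proofs which computes bounds and never computes witnesses. The induction evaluates Ferreira's bounded interpretation directly in the structure of majorizable functionals, where least majorants account for both quantifier-free choice and uniform boundedness. It needs no negative translation, no bar recursion over abstract types, no Skolem constants and no epsilon-terms. All three forms of the classical probabilistic metatheorem follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

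Suppose we have proved, perhaps non-effectively, that for each $x$ there is almost surely an $n$ with $\varphi(x,n)$. How far must one search for $n$ in order to succeed with probability $1-2^{-m}$? Rates of metastability for stochastic processes are answers to questions of this kind.

In proof mining \cite{Kohlenbach2008}, the availability of such answers is guaranteed by logical metatheorems. Neri and Pischke \cite{NP} gave the first ones for probability theory, using a system $\mathcal{F}^\omega[\PP]$ for finitely additive probabilities (contents). Neri, Oliva and Pischke \cite{NOP} then expressed ``$\varphi$ has probability at least $\lambda$'' in this system by the outer content,
\[
\PP[\varphi]\geq\lambda\;:\equiv\;\forall A^S\big(\PP(A)<_\RR\lambda\to\exists\varpi^\Omega\in A^c\,\varphi(\varpi)\big).
\]
Their main result \cite[Theorem 5.1]{NOP} turns a classical proof of $\forall x\,(\PP[\exists n\,\varphi]\geq\lambda)$, with $\varphi$ existential, into a bound on $n$ that is valid with probability $\lambda-2^{-m}$ in every content space. The proof may use a set-theoretically false uniform boundedness principle, which stands in for $\sigma$-additivity. Theorems 5.3 and 5.7 of \cite{NOP} do the same for the two other placements of the quantifiers.

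These theorems rest on a construction in several stages, spread over \cite{NOP,NP} and their sources. A negative translation and the Dialectica interpretation first produce exact witnesses, by bar recursion over the abstract types. Axioms with existential content receive Skolem constants. For uniform boundedness, these constants select points at which certain functionals attain their maxima. The witnesses, including the bar recursors, are then majorized and discarded. Theorems 5.3 and 5.7 require epsilon-terms in addition.

\subsection{The contributions of this paper}

We show that the witnesses can be left out from the start. Each formula is read as a relation between bounds, and one induction on classical proofs supplies the bounds (Theorem \ref{thm:sound}). Sample points and events occur only in the verification, where they may be chosen freely. The language is never extended, and the extracted terms never mention the probability space, so their uniformity is automatic.

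Two observations keep the induction short. First, every majorizable object has a \emph{least} majorant. This yields quantifier-free choice and uniform boundedness, the latter in all types at once. Second, dependent choice needs only one increasing bar recursion on bounds, along which the required sequence is chosen step by step.

The main theorem is Theorem \ref{thm:main}. Its two companions are Theorems \ref{thm:outside} and \ref{thm:inside}, under slightly weaker hypotheses than in \cite{NOP}. No soundness theorem or metatheorem is assumed. We use the completeness of a standard logical calculus, and we quote two facts that concern only the meaning of the extracted terms (see Section \ref{sec:maj}).

There are two limits, both explained in Section \ref{sec:scope}. One supplementary clause of \cite{NOP}, on parameters of arbitrary type, is false when read in the full type structure in the presence of uniform boundedness. We give a counterexample and prove the clause in the remaining cases. Also, we do not treat the semi-constructive variants in \cite{NOP}.

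\subsection{Related work}

The clauses of our interpretation and the treatment of logic and induction are those of Ferreira \cite{Ferreira2009}. They combine Shoenfield's interpretation \cite{Shoenfield} with the bounded functional interpretation of Ferreira and Oliva \cite{FO2005}. For abstract types in that setting see \cite{EF2020,FLP}, and for a recent general framework see \cite{FO2025}. The authors of \cite{NOP} themselves ask whether the bounded interpretation could be of use for their results. That interpretation is normally formulated with an intensional majorizability relation and a monotone form of choice. We use actual majorizability in a model instead, and least majorants then let us interpret $\mathcal{F}^\omega[\PP]$ as it stands.

Our bar recursion is a variant of Spector's \cite{Spector}. Bar recursions that accumulate bounds or candidates appear in work of Engr\'acia and Ferreira \cite{EF2010} and of Escard\'o and Oliva \cite{EO}. Majorizability is due to Howard \cite{Howard} and Bezem \cite{Bezem}. Its use with abstract types, the passage between the two type structures, and the reduction of uniform boundedness to choice and a boundedness axiom are due to Kohlenbach \cite{Kohlenbach2005,Kohlenbach2006}. Kohlenbach, Neri and Wei \cite{KNW} have recently obtained metatheorems for metric structures and saturation, and use the outer content in an application.

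\subsection{The outline of the paper}

Section \ref{sec:framework} fixes the system and its models. Section \ref{sec:interpretation} defines the interpretation and proves it sound. Section \ref{sec:meta} derives the probabilistic metatheorems.

\section{The formal framework}\label{sec:framework}

\subsection{Systems for probability contents}

Types are built from $0$, $\Omega$ (sample points) and $S$ (events). A type is \emph{arithmetical} if it is built from $0$ alone, and $\widehat\sigma$ results from $\sigma$ by replacing $\Omega$ and $S$ by $0$. Every type has a list of argument types and a value type in $\{0,\Omega,S\}$. It is \emph{small} if all its argument types are $0$, and \emph{admissible} if they are all small. Single letters may stand for tuples, and $\theta$ is always quantifier-free. The relations $=$ and $\leq$ are defined pointwise at function types. On $S$, equality means having the same elements and $\leq$ compares probabilities. On $\Omega$, the relation $\leq$ always holds. Reals are represented in type $1$, so that $\leq_\RR$ is universal and $<_\RR$ is existential.

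The system $\mathcal{F}^\omega[\PP]$ of \cite{NP,NOP} is classical arithmetic in these types, with combinators, recursors, full induction and
\begin{gather*}
\text{from }\theta\to s=t\text{ infer }\theta\to r(s)=r(t),\tag{$\QFER$}\\
\forall x\exists y\,\theta(x,y)\to\exists Y\forall x\,\theta(x,Yx),\tag{$\QFAC$}\\
\forall n^0\forall y\exists z\,\varphi(n,y,z)\to\exists f\forall n^0\,\varphi(n,fn,f(n+1)).\tag{$\DC$}
\end{gather*}
It has constants $\mathrm{eq},\in,\cup,(\cdot)^c,\emptyset,c_\Omega,\PP$ of admissible types, and axioms saying that $\PP$ is a probability content on an algebra of subsets of $\Omega$. A sentence is \emph{of type $\Delta$} if it has the form
\[
\forall x\,\exists y\leq rx\,\forall z\,\theta
\]
with $r$ closed and all variables of admissible type. We only need to know that the axioms for contents can be written in this form. They are universal, except for monotonicity of $\PP$, whose prenex form has one existential quantifier over $\Omega$.

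With $x'$ abbreviating the pointwise minimum $\min(x,yk)$, uniform boundedness is the schema
\[
\forall k^0,x,z\,\exists w\,\varphi_\exists(k,x',z,w)\to\exists\chi\,\forall k^0,x,z\,\exists w\leq\chi k\,\varphi_\exists(k,x',z,w).\tag{$\UB$}
\]
Here $\varphi_\exists$ is existential and may contain $y$ and other parameters, $x$ and $w$ have value type $0$, and each member of $z$ has value type $\Omega$ or $S$. This includes the principles $\UB^{\Omega,\omega}$ and $\UB^{S,\omega}$ of \cite{NOP}. We fix a set $\beth$ of sentences of type $\Delta$ and put
\[
\Th:=\mathcal{F}^\omega[\PP]+\UB+\beth.
\]

A content space $(\Omega,S,\PP)$ determines the full set-theoretic type structure $\Full=\Full^{\omega,\Omega,S}$. The constants have their evident meaning, with $\mathrm{eq}$ and $\in$ taking values in $\{0,1\}$. As in \cite{NP}, the real $\PP(A)$ is named by its dyadic approximations from below, so all these names lie below one increasing primitive recursive function. A \emph{space} will mean a content space with $\Full\models\beth$.

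\subsection{Majorizability and least majorants}\label{sec:maj}

Put $\nu(n):=n$, $\nu(\varpi):=1$ and $\nu(A):=\lceil\PP(A)\rceil$. For $x$ of type $\sigma$ and $a$ of type $\widehat\sigma$, \emph{strong majorization} is given by recursion on $\sigma$:
\begin{equation}\label{eq:maj}
x\lesssim a\quad\text{iff}\quad \nu(xy)\leq ab\text{ for all }y\lesssim b,\ \text{ and }\ ab'\leq ab\text{ for all }b'\lesssim b,
\end{equation}
where $y,b,b'$ are full lists of arguments. This is the uncurried form of the definition in \cite{NOP}. \emph{Plain} majorization omits the second condition. The structure $\M=\M^{\omega,\Omega,S}$ has the same base sets as $\Full$, and at each higher type it consists of the functions of arguments from $\M$ that have a strong majorant. Its arithmetical part does not depend on the space.

Unless stated otherwise, we work in $\M$ with strong majorization. The facts below, up to Lemma \ref{lem:terms}, hold with the same proofs for either relation in $\Full$.

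A \emph{bound} is an element $a$ of arithmetical type with $a\lesssim a$. Every strong majorant is a bound. We write $\sqcup$ for the pointwise maximum, $\one$ for the constant functionals with value $1$, and $o$ for those with value $0$, $c_\Omega$ or $\emptyset$. The following can be read off from \eqref{eq:maj}.
\begin{itemize}
\item If $x\lesssim a$ and $y\lesssim c$, then $x,y\lesssim a\sqcup c$. At arithmetical types, also $x\sqcup y\lesssim a\sqcup c$.
\item $\one$ majorizes $o$ and every element of value type $\Omega$ or $S$.
\item If $x\leq y\lesssim a$, then $x\lesssim a\sqcup\one$.
\end{itemize}

\begin{lemma}\label{lem:least}
The relation $\lesssim$ is transitive. For every majorizable $x$ there is a bound $\|x\|$ such that $x\lesssim\|x\|\lesssim a$ for all majorants $a$ of $x$.
\end{lemma}
\begin{proof}
We prove both claims by induction on the type. At base types take $\|x\|:=\nu(x)$. If $x\lesssim a\lesssim c$ and $y\lesssim b$, then $\nu(xy)\leq a\|y\|\leq cb$, so $x\lesssim c$. Next, put
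\[
\|x\|b:=\max\{\nu(xy)\mid y\lesssim b\},
\]
with $\max\emptyset=0$. This is at most $ab$ for every majorant $a$ of $x$. By transitivity at the argument types, $b'\lesssim b$ implies $\|x\|b'\leq\|x\|b\leq ab$. Hence $x\lesssim\|x\|\lesssim\|x\|\lesssim a$.
\end{proof}

The functionals we extract are closed terms of G\"odel's $\mathsf T$ with Spector's simultaneous bar recursion
\[
B(s)=\begin{cases}G(s)&\text{if }Y(s*0*0*\cdots)<|s|,\\ H(s,\lambda p.B(s*p))&\text{otherwise},\end{cases}
\]
in arithmetical types only. We quote two standard facts about them: they all denote elements of $\M$ \cite{Bezem}, and those of degree at most $2$ define total computable functionals (see \cite[Chapters 11 and 17]{Kohlenbach2008}). Such a closed term is a \emph{bounding term} if it denotes a bound.

The combinators are majorized by their counterparts at the types $\widehat\sigma$. So every closed $\lambda$-term built from bounding terms is a bounding term. Examples of bounding terms are $0$, the successor, $\sqcup$, and the cumulative recursor
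\[
R^*0af:=a,\qquad R^*(n+1)af:=R^*naf\sqcup f(R^*naf)n.
\]
Indeed, if $y\lesssim a$ and $z\lesssim f$, induction on $n$ shows that $R^*naf$ majorizes $Rkyz$ for all $k\leq n$, and likewise $R^*kyz$ at arithmetical types.

\begin{lemma}[Howard]\label{lem:terms}
For each term $t(z)$ of $\Th$ there is a primitive recursive bounding term $t^*$ such that, in every space, $z\lesssim d$ implies $t(z)\lesssim t^*d$.
\end{lemma}
\begin{proof}
Majorization is preserved by application, so it suffices to treat the constants. The arithmetical constants, combinators and recursors were just discussed. The constant $\PP$ is majorized by $\lambda a.h$, where $h$ is the increasing function lying above all names $\PP(A)$. The others are majorized by $\one$.
\end{proof}

\begin{lemma}\label{lem:transfer}
At small types $\M$ and $\Full$ coincide. At admissible types $\M$ consists of the strongly majorizable elements of $\Full$, with the same relation $\lesssim$. A term of $\Th$ whose type and free variables are admissible has the same value in both structures at arguments from $\M$.
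\end{lemma}
\begin{proof}
An element $x$ of small type is majorized by $\lambda n.\max_{i\leq n}\nu(xi)$. Together with \eqref{eq:maj}, this gives the first two claims. Relate elements of $\M$ and $\Full$ by equality at base types, and relate two functions if they send related arguments to related values. At small types, and hence at admissible types, this relation is equality. The two interpretations of each constant are related, for recursors by induction on the numerical argument. Hence so are the two values of each term.
\end{proof}

\section{An interpretation by bounds}\label{sec:interpretation}

\subsection{The interpretation}

We take $\neg,\vee,\forall$ as primitive and read $\exists x$ as $\neg\forall x\neg$, also for tuples $x$. To each formula $\varphi$ we assign a relation $|\varphi|(u;v)$ between two possibly empty tuples of bounds, the \emph{challenge} $u$ and the \emph{response} $v$. It also depends on the values of the free variables of $\varphi$. We write
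\[
\varphi[U,c]\quad\text{for}\quad\text{``}|\varphi|(u;Uu)\text{ holds for all bounds }u\lesssim c\text{''}.
\]

\begin{definition}[after \cite{Ferreira2009}]
For atomic $\varphi$ both tuples are empty and $|\varphi|$ is $\varphi$. Further,
\begin{align*}
|\varphi\vee\psi|(u,u';v,v')&\;:\equiv\;|\varphi|(u;v)\text{ or }|\psi|(u';v'),\\
|\forall x\,\varphi|(a,u;v)&\;:\equiv\;|\varphi|(u;v)\text{ for all }x\lesssim a,\\
|\neg\varphi|(U;c)&\;:\equiv\;\text{not }\varphi[U,c].
\end{align*}
A formula $\varphi(z)$ is \emph{interpretable} if there is a tuple of bounding terms $t$ such that, in every space, $|\varphi(z)|(u;tdu)$ holds for all bounds $d,u$ and all $z\lesssim d$.
\end{definition}

By induction on $\varphi$ and transitivity, $|\varphi|(u;v)$ is preserved when $v$ increases with respect to $\lesssim$. Hence $\varphi[U,c]$ is preserved when $U$ increases or $c$ decreases. We refer to this as \emph{monotonicity}. Unfolding the definition, $|\theta|$ is $\theta$ and
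\begin{align}
|\varphi\to\psi|(U,u;c,v)&\iff\varphi[U,c]\text{ implies }|\psi|(u;v),\notag\\
|\exists x\,\varphi|(C;a,U)&\iff\varphi[U',Ca'U']\text{ for some bounds }(a',U')\lesssim(a,U)\text{ and }x\lesssim a',\label{eq:ex}\\
|\forall x\exists y\,\theta|(a;b)&\iff\forall x\lesssim a\,\exists y\lesssim b\ \theta,\notag\\
|\exists y\forall z\,\theta|(Z;b)&\iff\exists y\lesssim b'\,\forall z\lesssim Zb'\ \theta\ \text{ for some bound }b'\lesssim b.\label{eq:exall}
\end{align}

\subsection{Soundness}

\begin{theorem}\label{thm:sound}
Every theorem of $\Th$ is interpretable, by terms that can be computed from its proof. Bar recursion occurs in them only if the proof uses $\DC$.
\end{theorem}
\begin{proof}
We argue by induction on the proof and suppress the bounds $d$ on the parameters. A variable that disappears in an inference is given the value $o$ and the bound $\one$.

\step{Step 1: Logic}
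We use Shoenfield's complete calculus \cite{Shoenfield}, with $\forall$ primitive. Its axioms are $\neg\varphi\vee\varphi$ and $\forall x\varphi\to\varphi(t)$. Its rules are expansion, associativity, contraction, cut and $\forall$-introduction.

For $\neg\varphi\vee\varphi$, answer the challenge $(U,u)$ by $(u,Uu)$. For $\forall x\varphi\to\varphi(t)$, answer $(U,u)$ by $c:=(t^*d,u)$ and $v:=Uc$, using Lemma \ref{lem:terms}. For expansion, answer $\one$ on the new disjunct. Associativity changes nothing. For contraction, pose the same challenge to both copies and join the two responses by $\sqcup$. For the step from $\varphi\vee\psi$ to $\forall x\varphi\vee\psi$, with $x$ not free in $\psi$, keep the same terms, since they depend on $x$ only through its bound.

For the cut from $\varphi\vee\psi$ and $\neg\varphi\vee\xi$ to $\psi\vee\xi$, fix challenges for $\psi$ and $\xi$. The first premise gives bounds $U,V$ such that, for each $u$, either $|\varphi|(u;Uu)$ holds or $Vu$ answers $\psi$. Pose $U$ to $\neg\varphi$ in the second premise and obtain responses $c,w$. Either $w$ answers $\xi$, or $|\varphi|(u;Uu)$ fails for some $u\lesssim c$. In the latter case $Vu$ answers $\psi$, and so does $Vc$ by monotonicity. So we answer $(Vc,w)$.

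From now on we may replace formulas by logically equivalent ones.

\step{Step 2: True axioms and extensionality}
By \eqref{eq:exall}, a sentence $\forall x\exists y\forall z\,\theta$ is interpretable if there is a bounding term $t$ such that, in every space,
\begin{equation}\label{eq:true}
\text{for all bounds $a$ and all $x\lesssim a$ there is $y\lesssim ta$ with }\M\models\forall z\,\theta.
\end{equation}
This covers the universal axioms of arithmetic, including those for equality, combinators and recursors. It also covers the axioms for contents and those in $\beth$. Indeed, let $\forall x\exists y\leq rx\,\forall z\,\theta$ be of type $\Delta$ and true in $\Full$, and let $x\lesssim a$. Take a witness $y$ in $\Full$. By Lemmas \ref{lem:terms} and \ref{lem:transfer}, $y\lesssim r^*a\sqcup\one$. So $y$ lies in $\M$, and the universal formula $y\leq rx\wedge\forall z\,\theta$ remains true there.

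Every element of $\M$ is majorized by a bound. Hence a universal formula is interpretable exactly if it is true in $\M$ for every space. The premise and conclusion of $\QFER$ are universal up to logic, and $=$ denotes identity in $\M$. So this rule preserves interpretability.

\step{Step 3: Induction}
It suffices to treat the rule that infers $\varphi(n)$ from $\varphi(0)$ and $\varphi(n)\to\varphi(n+1)$. Let $U_0$ interpret $\varphi(0)$. The second premise gives a term $s$ such that, for $n\leq L$, if $|\varphi(n)|(u;Uu)$ holds for all $u$, then $|\varphi(n+1)|(u;sLUu)$ holds for all $u$. Define $U_{k+1}:=U_k\sqcup sLU_k$ using $R^*$. By induction, $|\varphi(k)|(u;U_ku)$ holds for all $k\leq L$ and all $u$. By monotonicity, $U_L$ serves for all $n\leq L$.

\step{Step 4: Quantifier-free choice}
Given the challenge $(U,X)$, answer $(c,b)$ with $b:=U\sqcup\one$ and $c:=Xb$. Assume $(\forall x\exists y\,\theta)[U,c]$. If $x\lesssim c$, then $\|x\|\lesssim c$, so we can choose $Yx\lesssim U\|x\|$ with $\theta(x,Yx)$. For all other $x$ put $Yx:=o$. Whenever $x\lesssim a$, we have $Yx\lesssim b\|x\|\lesssim ba$. Thus $Y\lesssim b$, and $\theta(x,Yx)$ holds for all $x\lesssim Xb$. By \eqref{eq:exall}, this is $|\exists Y\forall x\,\theta|(X;b)$.

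\step{Step 5: Uniform boundedness}
In the notation of $\UB$, and with $e$ a full list of arguments for $w$, consider
\begin{equation}\label{eq:B}
\forall W,y\,\exists\chi\,\forall k,x,z,e\ (Wkx'ze\leq\chi ke).
\end{equation}
Given $W\lesssim W^*$ and $y\lesssim y^*$, put
\[
b:=\lambda k.\,W^*k(y^*k\sqcup\one)\one\qquad\text{and}\qquad\chi ke:=bk\|e\|.
\]
Then $\chi\lesssim b$ by Lemma \ref{lem:least}. The inequality holds because $x'\lesssim y^*k\sqcup\one$, $z\lesssim\one$ and $e\lesssim\|e\|$. So \eqref{eq:B} is interpretable by \eqref{eq:true}.

Now $\UB$ is derivable from \eqref{eq:B} by the means already treated. From its premise, $\QFAC$ gives $W$ with $\varphi_\exists(k,x',z,Wkxz)$ for all $k,x,z$. Substitute $x'$ for $x$. Since $(x')'=x'$ is provable outright, $\QFER$ yields $\varphi_\exists(k,x',z,Wkx'z)$. Finally, $Wkx'z\leq\chi k$ by \eqref{eq:B}.

\step{Step 6: Dependent choice}
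It suffices to treat the rule that infers $\exists f\forall n\,\varphi(n,fn,f(n+1))$ from $\exists z\,\varphi(n,y,z)$. The axiom follows by applying this rule to the formula $(\forall n,y\exists z\,\varphi)\to\varphi$.

By \eqref{eq:ex}, the premise gives a term $\varepsilon$ with the following property, for all $n$, all bounds $a,C$ and all $y\lesssim a$:
\begin{equation}\label{eq:premise}
\varphi(n,y,z)[p_1,Cp]\quad\text{for some bound }p=(p_0,p_1)\lesssim\varepsilon naC\text{ and some }z\lesssim p_0.
\end{equation}
A challenge for the conclusion is a pair $(N,Q)$ of functionals acting on sequences $\alpha=(\alpha_0,\alpha_1)$ of such pairs $p$. By \eqref{eq:ex} and monotonicity, it is enough to give a response which majorizes some bound $\alpha$ for which there is $f\lesssim\alpha_0$ with
\begin{equation}\label{eq:goal}
\varphi(n,fn,f(n+1))[\alpha_1n,Q\alpha]\quad\text{for all }n\leq N\alpha.
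\end{equation}

For a finite or infinite sequence $s$ of pairs, let $\bar s$ be the infinite sequence of running maxima: $\bar si$ is the maximum of $\one$ and the entries of $s$ with index at most $i$. Call a finite $s$ \emph{terminal} if $N\bar s<|s|$. Define by bar recursion
\[
E(s):=\begin{cases}\bar s&\text{if $s$ is terminal},\\E(s*e_s)&\text{otherwise},\end{cases}
\qquad
\begin{aligned}C_s&:=\lambda p.\,Q(E(s*p)),\\ e_s&:=\varepsilon\,|s|\,(\bar s\,|s|)_0\,C_s.\end{aligned}
\]
If $\beta$ is an infinite sequence of bounds, then $\bar\beta$ is a bound and majorizes $\bar s$ for every initial segment $s$ of $\beta$. So all such segments longer than $N\bar\beta$ are terminal. We may therefore use bar induction on finite sequences of bounds.

\smallskip
\noindent\underline{Claim:} Let $E'$ be defined in the same way from $(N',Q',\varepsilon')\lesssim(N,Q,\varepsilon)$, and let $s'\lesssim s$ entrywise, with $|s'|=|s|$. Then $\bar s\lesssim E(s)$ and $E'(s')\lesssim E(s)$.

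\smallskip
We use bar induction on $s$, for all primed data at once. If $s$ is terminal, then $s'$ is terminal for $N'$, and $E'(s')=\bar s'\lesssim\bar s=E(s)$. Otherwise, the induction hypothesis gives $C'_{s'}\lesssim C_s$; for the second condition in \eqref{eq:maj}, apply it with the primed data equal to the unprimed data. Hence $e'_{s'}\lesssim e_s$. By the induction hypothesis again, $\bar s\lesssim\overline{s*e_s}\lesssim E(s*e_s)=E(s)$. Moreover, $E'(s')$ is either $\bar s'\lesssim\bar s$ or $E'(s'*e'_{s'})\lesssim E(s*e_s)$. This proves the claim.

\smallskip
Thus $E(\langle\rangle)$, as a function of $d,N,Q$, is a bounding term. It is our response. To verify it, start with $s:=\langle\rangle$ and $y_0:=o$. Suppose that $s$ has length $k$, is not terminal, and satisfies $y_k\lesssim(\bar sk)_0$. By \eqref{eq:premise} there are a bound $p\lesssim e_s$ and $y_{k+1}\lesssim p_0$ with
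\begin{equation}\label{eq:link}
\varphi(k,y_k,y_{k+1})[p_1,Q(E(s*p))].
\end{equation}
Continue with $s*p$. By the claim, $E(s*p)\lesssim E(s*e_s)=E(s)$.

This process reaches a terminal sequence $t$. Put $\alpha:=\bar t=E(t)$. Then $\alpha\lesssim E(s)$ for every initial segment $s$ of $t$, including $\langle\rangle$. So in each instance of \eqref{eq:link} we have $Q\alpha\lesssim Q(E(s*p))$, and also $p_1\lesssim\alpha_1k$. Let $fk:=y_k$ for $k\leq|t|$ and $fk:=o$ otherwise. Then $f\lesssim\alpha_0$. Since $N\alpha<|t|$, monotonicity turns \eqref{eq:link} into \eqref{eq:goal}.
\end{proof}

\subsection{A metatheorem on bound extraction}

\begin{theorem}\label{thm:extract}
From a proof in $\Th$ of a sentence $\forall x\exists y\forall z\exists w\,\theta$ one can extract bounding terms $\Psi$ such that the following holds in $\M$, for every space. If $x\lesssim a$ and $Z$ is a bound, then there are a bound $b\lesssim\Psi aZ$ and $y\lesssim b$ with
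\[
\forall z\lesssim Zb\,\exists w\,\theta.
\]
If $\DC$ is not used, then $\Psi$ is primitive recursive. If neither $\DC$ nor $\UB$ is used, then the conclusion also holds in $\Full$, for both strong and plain majorization.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:sound} to the challenge $(a,\lambda b,U.Zb)$, and let $\Psi aZ$ be the part of the response that belongs to $y$. By \eqref{eq:ex}, we obtain $b\lesssim\Psi aZ$, $y\lesssim b$ and $U$ with $(\forall z\exists w\,\theta)[U,Zb]$. This implies the conclusion.

For the last claim, carry out Steps 1--4 in $\Full$, with either relation. Only the treatment of $\QFER$ used that all elements are majorizable. But now $\Full$ is a model of the theory used. So each conclusion of $\QFER$ in the proof is a universal formula true in $\Full$, and is interpretable for that reason. A plain majorant $a$ need not be a bound, so we use $\|x\|$ in its place and note that $\Psi\|x\|Z\lesssim\Psi aZ$.
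\end{proof}

With $z$ empty and $y$ of type $0$, this theorem and Lemma \ref{lem:transfer} give the basic metatheorem \cite[Theorem 2.9]{NOP}, subject to Remark \ref{rem:types}.

\section{Logical metatheorems for probabilistic theorems}\label{sec:meta}

Below, $\lambda$ is a term of type $1$, the formulas have only the displayed free variables, and the conclusions hold for every space. We omit $\varpi$ inside $\PP[\cdot]$.

\subsection{Theorems of the form $\forall x\,(\PP[\exists n\,\varphi]\geq\lambda)$}

\begin{theorem}[{\cite[Theorem 5.1]{NOP}}]\label{thm:main}
Let $\tau$ be admissible, and let $\varphi_\exists(x,n,\varpi)$ be an existential formula whose quantifiers have admissible types. From a proof of
\[
\forall x^\tau\big(\PP[\exists n^0\varphi_\exists(x,n)]\geq\lambda\big)
\]
in $\Th$ one can extract a partial functional $\Phi:\NN\times\Full_{\widehat\tau}\rightharpoonup\NN$, total and bar-recursive on $\NN\times\M_{\widehat\tau}$ and independent of the space, such that
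\[
\Full\models\forall m\,\forall x^*\,\forall x\lesssim x^*\big(\PP[\exists n\leq\Phi(m,x^*)\,\varphi_\exists(x,n)]\geq\lambda-2^{-m}\big).
\]
Moreover:
\begin{enumerate}
\item If $\widehat\tau$ has degree at most $1$, then $\Phi$ is total and computable.
\item The variables $x$ and $n$ may be tuples.
\item If $\DC$ is not used, then $\Phi$ is primitive recursive in G\"odel's sense and total on $\NN\times\Full_{\widehat\tau}$.
\item For arbitrary $\tau$, the conclusion holds in $\M$.
\item If neither $\DC$ nor $\UB$ is used, then the conclusion holds in $\Full$ for arbitrary $\tau$, with either strong or plain majorization.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\leq_\RR$ is universal, the formula
\[
\psi(m,x,A,n)\;:\equiv\;\big(\PP(A)\leq_\RR\lambda-2^{-m}\to\exists\varpi\in A^c\,\varphi_\exists(x,n,\varpi)\big)
\]
is logically equivalent to an existential one with admissible types. By hypothesis, $\Th$ proves $\forall m,x,A\,\exists n\,\psi$. Apply Theorem \ref{thm:extract} with $y=n$ and $z$ empty, and put $\Phi(m,x^*):=\Psi\,m\,x^*\,1$.

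Let $x\lesssim x^*$ in $\Full$. By Lemma \ref{lem:transfer}, this also holds in $\M$. Let $A$ be an event with $\PP(A)<\lambda-2^{-m}$. As $A\lesssim1$, some $n\leq\Phi(m,x^*)$ satisfies $\psi(m,x,A,n)$ in $\M$, and hence in $\Full$ by the same lemma. So $A^c$ contains a point $\varpi$ with $\exists n\leq\Phi(m,x^*)\,\varphi_\exists(x,n,\varpi)$, as required.

Item (1) holds because $\Phi$ is then a closed term of degree at most $2$. For (2), take the maximum of the bounds. Item (3) follows from Theorem \ref{thm:extract} and Lemma \ref{lem:transfer}. For (4) and (5), give the same argument entirely in $\M$ or entirely in $\Full$, respectively.
\end{proof}

\subsection{Theorems of the form $\forall m\forall x\exists n\,(\PP[\varphi]\geq\lambda-2^{-m})$}

The next result is \cite[Theorem 5.3]{NOP}, where it is stated for quantifier-free formulas.

\begin{theorem}\label{thm:outside}
Let $\tau$ and $\varphi_\exists$ be as in Theorem \ref{thm:main}. From a proof of $\forall m\forall x^\tau\exists n^0(\PP[\varphi_\exists(x,n)]\geq\lambda-2^{-m})$ in $\Th$ one can extract a functional $\Phi$ of the same kind with
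\[
\Full\models\forall m\,\forall x^*\,\forall x\lesssim x^*\,\exists n\leq\Phi(m,x^*)\big(\PP[\varphi_\exists(x,n)]\geq\lambda-2^{-m}\big).
\]
Items (1)--(5) hold as before.
\end{theorem}
\begin{proof}
Using the hypothesis for $m+1$, the system proves $\forall m,x\,\exists n\,\forall A\,\psi$, with $\psi$ as above. Apply Theorem \ref{thm:extract} with $y=n$, $z=A$ and $Z:=\one$. This gives a single $n\leq\Phi(m,x^*):=\Psi\,m\,x^*\,\one$ such that $\psi$ holds for all $A\lesssim1$, that is, for all events. Conclude as before.
\end{proof}

\subsection{Theorems of the form $\PP[\forall x\exists n\,\varphi]\geq\lambda$}

The last result is \cite[Theorem 5.7]{NOP}, where it is stated for $\tau$ of degree $1$.

\begin{theorem}\label{thm:inside}
Let $\tau$ be any type and let $\varphi_0(x,n,\varpi)$ be quantifier-free. From a proof of $\PP[\forall x^\tau\exists n^0\varphi_0(x,n)]\geq\lambda$ in $\Th$ one can extract a bar-recursive functional $\Phi$, total on $\M$, with
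\[
\M\models\forall m\,\forall x^*\,\forall\tilde x\lesssim x^*\big(\PP[\exists N\lesssim\Phi(m,x^*)\,\forall x\leq\tilde xN\,\varphi_0(x,Nx)]\geq\lambda-2^{-m}\big).
\]
If $\tau=0$, this also holds in $\Full$. Tuples are allowed, and $\Phi$ is primitive recursive if $\DC$ is not used.
\end{theorem}
\begin{proof}
By $\QFAC$, the system proves
\[
\forall m,A\,\exists N,\varpi\,\forall x\,\big(\PP(A)\leq_\RR\lambda-2^{-m}\to\varpi\in A^c\wedge\varphi_0(x,Nx,\varpi)\big),
\]
whose matrix is existential up to logic. Apply Theorem \ref{thm:extract} with $y=(N,\varpi)$, $z=x$ and $Zb_0b_1:=x^*b_0\sqcup\one$. Let $\Phi(m,x^*)$ be the first component of $\Psi\,m\,1\,Z$.

If $\PP(A)<\lambda-2^{-m}$, we obtain $N\lesssim b_0\lesssim\Phi(m,x^*)$ and $\varpi$ such that $\varpi\in A^c\wedge\varphi_0(x,Nx,\varpi)$ holds for all $x\lesssim x^*b_0\sqcup\one$. These include $x=o$. They also include every $x\leq\tilde xN$, since $\tilde xN\lesssim x^*b_0$. This proves the claim in $\M$. For $\tau=0$, the types of $x$ and $N$ are small and those of $\tilde x$ and $x^*$ are admissible, so Lemma \ref{lem:transfer} applies.
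\end{proof}

\subsection{The scope of the metatheorems}\label{sec:scope}

\begin{remark}\label{rem:types}
Item (4) of \cite[Theorem 2.9]{NOP}, which Theorem 5.1 there inherits, allows arbitrary $\tau$ as soon as $\DC$ is not used. In the presence of $\UB$, this is correct in $\M$, as shown above, but not in $\Full$. The following counterexample adapts a search argument of Escard\'o \cite{Escardo}.

Let $e_k$ be the sequence of $k$ zeros followed by ones, and let $g^+$ be the sequence $g$ with a zero prefixed. For $F$ of type $2$ put
\[
\theta(F,g):\equiv g(Fg)\neq0\wedge g^+(Fg^+)=0.
\]
Then $\theta(F,e_k)$ says that $Fe_k\geq k$ and $Fe_{k+1}<k+1$. Let $g_Fi:=1$ if $\theta(F,e_k)$ for some $k\leq i$, and $g_Fi:=0$ otherwise. By $\UB$, the values $Fe_k$ are bounded, so there is a least $k$ with $\theta(F,e_k)$. This quantifier-free condition on $k$ implies $g_F=e_k$, so $\QFER$ gives $\theta(F,g_F)$.

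Let $t$ be a closed term such that $tF=0$ iff $\theta(F,g_F)$. We have proved $t=\lambda F.0$ without $\DC$. So $\QFER$ proves $\varphi(x):\equiv(xt=x(\lambda F.0))$ for $x$ of type $4$, and hence $\forall x\,(\PP[\exists n\,\varphi(x)]\geq1)$ is provable. In $\Full$, however, there is an $F$ with $Fe_k=k$ for all $k$. For it, $g_F$ is constantly $0$ and $tF\neq0$. Thus $\varphi$ fails for the characteristic function $x\lesssim\one$ of $\{t\}$, and no bound can exist.
\end{remark}

\begin{remark}
The semi-constructive Theorems 5.2, 5.5 and 5.8 of \cite{NOP} concern a different system, with uniform boundedness for arbitrary formulas, and we make no claim to have reproved them. As stated, they need a further restriction on the formulas. Let $\xi$ be the true sentence $\forall f^1\exists n\forall j\,(fj=0\to fn=0)$. From $\xi$, unrestricted uniform boundedness gives a number $b$ such that every binary sequence with a zero has one at a position $\leq b$, which is absurd. So that system proves $\neg\xi$, all of whose quantifiers have small types, although $\neg\xi$ is false in $\Full$. Taking $\varphi:\equiv\neg\xi$ contradicts \cite[Theorem 2.11]{NOP}, on which these variants are based.
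\end{remark}

\end{document}
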